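# Sampling rank posteriors for Gaussian copula time series in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank posteriors allow Gaussian copulas to be fitted to multivariate time series of counts, continuous measurements and mixtures of the two, with no model for the margins. Using one means sampling a Gaussian vector, with one coordinate per observation, that is constrained to be ordered like the data. We give an algorithm for this task that needs no warm start and allows any pattern of ties. It writes Gaussian noise as a mixture of narrow Gumbel laws, after which the whole constrained vector can be redrawn in one pass. We prove a finite-sample guarantee for every data set. For data from a regular model with arbitrary margins, we show that parameters, margins and forecasts can be sampled jointly in $T\,\mathrm{polylog}(T)$ operations, where $T$ is the series length. This is optimal up to logarithmic factors. The Gibbs sampler in standard use needs at least order $T^3/\log T$ operations as soon as one margin is continuous, even with location and scale moves.

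## 1 Introduction

The series in an economic or epidemiological panel rarely share a distributional form. One may be a small count, another continuous and skewed, and a third may have a spike at zero. Gaussian copulas handle such data by treating each series as an unknown monotone transformation of a latent Gaussian process. The rank likelihood (Pettitt, 1982; Hoff, 2007) removes the transformations from the problem by conditioning only on the latent values being ordered like the observations. Zito and Kowal (2025) build a general-purpose forecasting method on this idea. It also underlies copula factor models (Murray et al., 2013), imputation methods (Feldman and Kowal, 2024) and ordinal regression (Hoff and Basu, 2026).

Theory for these methods has concentrated on consistency and efficiency (Murray et al., 2013; Hoff et al., 2014; Zito and Kowal, 2025; Hoff and Basu, 2026). Their appeal also rests on computation, and much less is known there. The usual algorithm updates one latent value at a time, inside the interval left free by its neighbours in rank. These intervals tighten as data accumulate. Slow mixing has been observed, and Hamiltonian and rescaling moves have been proposed in response (Kalaitzis and Silva, 2013; Hoff and Basu, 2026). We know of no sampler for a rank posterior with a near-linear time guarantee.

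The available guarantees for constrained Gaussians are of two kinds. When each constraint involves a single coordinate, as in probit regression, data augmentation mixes in logarithmically many steps for well-conditioned problems (Ascolani and Zanella, 2026). Order constraints link the coordinates, so that algorithm is unavailable. Samplers for general polytopes and log-concave laws do apply, but their bounds are polynomial in the dimension (e.g., Chen and Kook, 2026; Kook and Vempala, 2026; see also Gu et al., 2026). Here the dimension is the total number of observations.

We show that order constraints can be handled at nearly the probit cost. Independent *exponential* variables can be sampled exactly under any ordering with ties, and Gaussian noise can be reduced to that case (Section 3). The resulting chain contracts relative entropy at a rate that depends on the dimension only through a logarithm and the size of the largest latent value. This leads to a near-linear time algorithm for the full rank posterior with arbitrary margins (Section 4). We then prove a nearly cubic lower bound for the standard sampler (Section 5). All proofs are in the supplement.

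## 2 Background

### 2.1 The rank posterior

We observe $n$ series at $T\ge2$ times. Write $N=nT$ and index the observations by $j=(t,i)$. The model is
$$z\sim \mathrm N_N(0,\mathbf C_\theta),\qquad y_{t,i}=F_i^{-1}\circ\Phi(z_{t,i}),\tag{1}$$
where $\mathbf C_\theta$ is a correlation matrix and the margins $F_i$ are unknown. The data confine $z$ to the convex cone
$$\mathcal D=\{z\in\mathbb R^N:\ z_{t,i}<z_{t',i}\text{ whenever }y_{t,i}<y_{t',i}\}.$$
With prior density $\varpi$ and latent density $p_\theta$, the rank posterior is
$$\pi(\theta,z)\propto\varpi(\theta)\,p_\theta(z)\,1\{z\in\mathcal D\}.\tag{2}$$
We write $\pi_\theta$ for its conditional law of $z$ given $\theta$.

Zito and Kowal (2025) turn each draw from (2) into a draw of the margins through the *margin adjustment*, which within the range of the data is $\tilde F_i(x)=\max_t\{\Phi(z_{t,i}):y_{t,i}\le x\}$. They forecast by simulating the latent process forward and applying $\tilde F_i^{-1}\circ\Phi$. Neither operation increases total variation (TV) distance. A TV guarantee for (2) therefore covers parameters, margins and forecasts jointly.

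### 2.2 Signal and noise

Fix $\theta$ and a positive diagonal matrix $\mathbf V_\theta\preceq\mathbf C_\theta$ whose entries are constant along each series. In a dynamic factor model these can be the idiosyncratic variances. Multiplying $z$ by $\mathbf V_\theta^{-1/2}$ leaves $\mathcal D$ unchanged. While $\theta$ is fixed we work on this scale, so that $z$ has covariance $\mathbf C\succeq\mathbf I$.

Then $z$ is a signal $m\sim\mathrm N(0,\mathbf C-\mathbf I)$ plus independent standard normal noise, and
$$m\mid z\sim\mathrm N(\mathbf Sz,\mathbf S),\qquad \mathbf S=\mathbf I-\mathbf C^{-1}.\tag{3}$$
For a dynamic factor model, (3) is one run of the Kalman simulation smoother. For a vector autoregression, $\mathbf S$ is banded. In both cases the cost is linear in $T$. Let $\kappa$ be the largest eigenvalue of $\mathbf C$, and let $a=\max_j\sum_l|S_{jl}|$.

## 3 Posterior computation

Given $m$, the latent values are independent normals with unequal means, conditioned on their order. Alternating between this law and (3) would be a form of the proximal sampler (Lee et al., 2021; Chen et al., 2022). Such methods assume that the constrained Gaussian draw is available (see also Liu and Chewi, 2026). For the rank posterior, that draw is the difficulty. We avoid it with a second augmentation.

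### 3.1 Ordered exponentials

Consider one series, and let $I_1,\dots,I_B$ be its groups of tied observations in increasing order. Fix $s_0\ge0$ and rates $w_j>0$. Let $W_b$ be the sum of the rates in the groups after $I_b$.

**Lemma 1.** *Put $\tau_B=\infty$, and for $b<B$ draw $\tau_b>0$ independently with density proportional to*
$$e^{-W_b\tau}\prod_{j\in I_b}(1-e^{-w_j\tau}).\tag{4}$$
*For $j\in I_b$, draw $e_j$ independently from the $\mathrm{Exp}(w_j)$ law truncated to $(0,\tau_b)$, and set*
$$s_j=s_0+\sum_{b'<b}\max_{l\in I_{b'}}e_l+e_j.$$
*Then $s$ has density proportional to $\exp(-\sum_jw_js_j)$ on the vectors that exceed $s_0$ and are ordered like the data. The expected cost is $O(\sum_b|I_b|\log(2|I_b|))$.*

Without ties this is Rényi's representation, familiar from Plackett–Luce models (Caron and Doucet, 2012). The integral of (4) appears in the Cox likelihood with ties (Kalbfleisch and Prentice, 1973; DeLong et al., 1994).

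### 3.2 Gaussian noise as a Gumbel mixture

Let $g(u)=\lambda\exp(\lambda u-e^{\lambda u})$, a Gumbel density of scale $1/\lambda$. If $z_j$ has density $g(\cdot-x_j)$, then $e^{\lambda z_j}$ is exponential, and exponentiation preserves order. So Lemma 1 applies if the normal density $\phi$ is a location mixture of $g$. By Cramér's theorem this cannot hold exactly, but the error can be made very small. With $\zeta$ standard normal, define the real functions
$$q(x)=\mathbb E\,\frac1{\Gamma\{1+(x+\mathrm i\zeta)/\lambda\}},\qquad \nu(x)=\phi(x)q(x)1\{|x|\le\lambda/4\},\qquad\tilde\phi=\nu*g.$$

**Lemma 2.** *There are universal constants $\lambda_0,C$ such that, for $\lambda\ge\lambda_0$, we have $1/2\le q\le2$ on $[-\lambda/4,\lambda/4]$ and*
$$|\tilde\phi(r)/\phi(r)-1|\le Ce^{-\lambda^2/50}\qquad\text{for }|r|\le\lambda/8.$$
*For such $r$, the density on $\xi>0$ proportional to*
$$e^{-\xi}\,\nu(r-\lambda^{-1}\log\xi)\tag{5}$$
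*can be sampled by rejection from $\mathrm{Gamma}(1+r/\lambda,1)$, with acceptance probability at least $1/3$.*

Approximating a probit model by adding small Gumbel noise is an old device (McFadden and Train, 2000), and auxiliary mixture samplers approximate in the opposite direction (Frühwirth-Schnatter and Frühwirth, 2007). Simply adding the noise leaves an error that is polynomial in $1/\lambda$. The correction $q$ allows $\lambda$ to be of order $\sqrt{\log N}$.

### 3.3 Putting it together

Algorithm 1 combines the two lemmas. A floor at $-M$ and a small extra rate $w_0$ keep the chain in the region where Lemma 2 applies.

> **Algorithm 1: sampling the latent data given $\theta$.**
>
> **Input:** $M,L,\lambda,k$. Put $R=M+2L/\lambda$, $s_0=e^{-\lambda M}$ and $w_0=e^{-\lambda M-L}$.
>
> For each series, sort $T$ independent uniforms on $[-M,R]$ into the order of the data, breaking ties at random. Call the result $z$. Then repeat $k$ times:
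> 1. Draw $m$ from (3). If $\|z-m\|_\infty>\lambda/8$, skip steps 2 and 3.
> 2. For each $j$, draw $\xi_j$ from (5) with $r=z_j-m_j$, and set $w_j=\xi_je^{-\lambda z_j}+w_0$.
> 3. For each series, draw $s$ by Lemma 1, and set $z_j=\lambda^{-1}\log s_j$.
>
> **Output:** $z$.

Algorithm 2 adds the parameter update. In it, $z$ is returned to the scale of (1).

> **Algorithm 2: sampling the rank posterior.**
>
> **Input:** a pilot estimate $\hat\theta$ and an integer $J$.
>
> Draw $\theta$ uniformly within distance $T^{-1/2}$ of $\hat\theta$, and draw $z$ by Algorithm 1. Then repeat $J$ times:
> 1. With probability $1/2$, update $\theta$ by a Metropolis step with proposal $\mathrm N(\theta,\mathbf I/T)$ and target proportional to $\varpi(\theta)p_\theta(z)$.
> 2. Redraw $z$ by Algorithm 1.
>
> **Output:** $(\theta,z)$.

We count real arithmetic, elementary functions, standard random draws and evaluations of $q$ as single operations. The last convention hides only a logarithmic factor. If $c_l$ are the Taylor coefficients of $1/\Gamma(1+\cdot)$, the Hermite series $q(x)=\sum_lc_l\lambda^{-l}\mathrm{He}_l(x)$ converges geometrically on $|x|\le\lambda/4$.

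## 4 Theoretical results

Our first result makes no assumption about how the data arose, and places no restriction on $n$.

**Theorem 1.** *There is a universal constant $K$ with the following property. Take any data, any $\mathbf C\succeq\mathbf I$, any $M\ge1$ and any $\varepsilon\in(0,1/2)$. Run Algorithm 1 with*
$$L=K\log(N\kappa M/\varepsilon),\qquad\lambda=K(1+a)(M+\sqrt L),\qquad k=\lceil K\kappa\lambda^2L\rceil.$$
*Then the law of the output is within TV distance $\varepsilon+\pi_\theta(\|z\|_\infty>M)$ of $\pi_\theta$. Each iteration uses one draw from (3) and $O(N\log T)$ further operations in expectation, or $O(N)$ if there are no ties.*

Suppose that $\kappa$ and $a$ are bounded and that the latent values are $O(\sqrt{\log N})$, as they are for an unconstrained Gaussian. Then $O(\log^2N)$ iterations suffice. The next lemma concerns the choice of $M$.

**Lemma 3.** *For any data, $\pi_\theta(\|z\|_\infty>M)$ is at most*

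1. *$\Pr(\kappa\chi^2_N>M^2)$;*
2. *$2N\exp\{-(1-a)M^2/2\}$, if $a<1$;*
3. *$\Phi(1-t)$, if $t\ge1$ and the output in Theorem 1, with $\varepsilon\le1/10$, satisfies $\|z\|_\infty\le M-t\sqrt\kappa$ with probability at least $1/2$.*

So the iteration count is always polynomial in $N$ and $\kappa$, and it is polylogarithmic for all data when $a$ is bounded away from one. By the third part, the adequacy of $M$ can be checked from the output, even under misspecification.

Next we turn to the full posterior. We fix $n$ and the dimension $d$ of $\theta$, and assume the following, with constants that do not depend on $T$.

- **(A.1)** The data follow (1) with $\theta_0$ interior to $\Theta\subset\mathbb R^d$. No $F_i$ is a point mass.
- **(A.2)** $\mathbf C_\theta$ is the correlation matrix of a stationary process. The absolute row sums of $\mathbf C_\theta$ and $\mathbf C_\theta^{-1}$ are bounded on $\Theta$. Near $\theta_0$, $\mathbf C_\theta$ has two continuous derivatives, bounded in operator norm.
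- **(A.3)** The vector $\varrho(\theta)$ of auto- and cross-correlations up to some fixed lag satisfies $|\varrho(\theta)-\varrho(\theta_0)|\ge c|\theta-\theta_0|$ on $\Theta$, for some $c>0$.
- **(A.4)** $\varpi$ is bounded, vanishes off $\Theta$, and is bounded away from zero near $\theta_0$.
- **(A.5)** $\mathbf V_\theta\succeq c\mathbf I$. Evaluating $\varpi(\theta)p_\theta(z)$ and drawing from (3) each cost $O(T)$.

These conditions cover smoothly identified vector autoregressions, dynamic factor models and independent-data copulas, on compact parameter sets where the process is stationary with nonsingular spectral density. The margins may be binary, have infinitely many atoms, or mix atoms with a continuous part.

**Theorem 2.** *Assume (A.1)–(A.5), and let $\hat\theta=\theta_0+O_P(T^{-1/2})$. For all $\varepsilon,\eta>0$ there is a constant $K'$ with the following property. Run Algorithm 2 with $J=\lceil(\log T)^{K'}\rceil$, tuning Algorithm 1 for $M=K'\sqrt{\log T}$ and accuracy $1/T$. For all large $T$, with probability at least $1-\eta$ over the data, the law of the output is within TV distance $\varepsilon$ of the rank posterior (2). The expected cost is*
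$$O\{T(\log T)^{K'+3}\}.$$
*If all margins are continuous, then $J=\lceil e^{K'}\rceil$ suffices and the cost is $O(T\log^2T)$.*

A suitable pilot is a minimum distance fit to the tetrachoric correlations of the dichotomized series. Reading the data already takes order $T$ operations, so the exponent of $T$ cannot be improved.

Ties create a difficulty in the proof, because the rank likelihood is then not the probability of the observed ranks (Hoff, 2007). Feldman and Gu (2026) deal with this through a high-level assumption. We instead show that the ranks and the order statistics of the latent process share only $O(\log\log T)$ nats of information, after discarding an event of vanishing probability. This lets us treat the pattern of ties as fixed in advance.

These results have three limitations. Theorem 2 assumes a correct and identified model away from unit roots, so it does not cover the overfitted factor prior that Zito and Kowal (2025) use by default. Theorem 1 applies at every parameter value of that model, but we have not shown that $M$ is small for all misspecified data. Finally, we have not optimized the constants or run numerical experiments.

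## 5 Competing methods

The standard sampler (Hoff, 2007; Zito and Kowal, 2025) proceeds in *sweeps*. A sweep redraws each $z_j$ once from its full conditional, in a fixed order. We allow it to include any other posterior-preserving updates of the parameters or latent factors.

To detect slow mixing we use two summaries of series $i$. The first is the margin adjustment $f_1=\tilde F_i(x_i)$, at a fixed point with $0<F_i(x_i)<1$. The second, for continuous $F_i$, measures the skewness of the latent values:
$$f_2=\frac{\bar z_2-\bar z_1}{\bar z_3-\bar z_1},$$
where $\bar z_p$ is the mean of the $z_{t,i}$ with ranks in $(pT/5,(p+1)T/5]$.

**Theorem 3.** *Under (A.1)–(A.4) there is a constant $C$ such that, with probability tending to one, the stationary Gibbs sampler satisfies the following for every $k$.*

1. *The autocorrelation of $f_1$ after $k$ sweeps is at least $1-Ck(\log T)^2/T$.*
2. *If $F_i$ is continuous, the autocorrelation of $f_2$ after $k$ sweeps is at least $1-Ck(\log T)/T^2$. This remains true if the sweeps include posterior-preserving moves that shift and rescale whole series.*

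A sweep costs order $T$. Decorrelating the margins therefore takes at least order $T^2/\log^2T$ operations for every data type, and order $T^3/\log T$ if one series is continuous. The second bound is unaffected by the group moves of Liu and Sabatti (2000) that Hoff and Basu (2026) employ. For independent uniform variables on an interval, cubic behaviour was established by Randall and Winkler (2005) and sharpened by Caputo et al. (2020).

## 6 Conclusion

We have shown that the rank posterior of a regular Gaussian copula model can be sampled in nearly the time it takes to read the data, whatever the margins. The usual algorithm falls short of this by a factor of about $T$ or more, and by about $T^2$ or more with a continuous series. Its slow directions are those that carry the uncertainty about the margins.

Several questions remain. One is whether the dependence on $M$ can be removed from Theorem 1. Another is to extend Theorem 2 to growing cross-sections and overfitted factor models. It would also be useful to learn how small $\lambda$ can be in practice once a Metropolis correction for $\phi/\tilde\phi$ is added.

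---

# Supplement

## A Theoretical background

The positive constants $c,C$ may change from line to line. They are universal in Sections A.1–A.3. Afterwards they may depend on the model, the prior and the margins, but not on $T$, $\varepsilon$ or $\eta$.

### A.1 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The map $e\mapsto s$ is a bijection from the positive orthant onto the constraint set. It is piecewise linear and block triangular with identity diagonal blocks, so it preserves volume. Moreover,
$$\sum_jw_js_j=\text{const}+\sum_b\Big(\sum_{j\in I_b}w_je_j+W_b\max_{j\in I_b}e_j\Big).$$
Under the target law the groups of $e_j$ are therefore independent. For $b<B$, substitute
$$e^{-W_b\max e}=W_b\int e^{-W_b\tau}1\{\tau>\max e\}\,d\tau.$$
Integrating out $e$ gives (4), and conditioning on $\tau$ gives the truncated exponentials.

It remains to sample (4). Up to a constant, $v=W_b\tau$ has log-density
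$$\psi(v)=-v+\sum_{j\in I_b}\log(1-e^{-w_jv/W_b}),$$
with $\psi=-\infty$ for $v\le0$. This function is concave, and $-1\le\psi'(v)\le-1+|I_b|/v$. Its mode is thus at most $|I_b|$. Bisection finds a point $v_0$ at most one unit to the right of the mode, so that $\psi\le\psi(v_0)+1$.

Let $h$ be the least of $1,2,4,\dots$ for which both $\psi(v_0\pm h)\le\psi(v_0)-1$. Then $h=O(|I_b|)$, and concavity gives
$$\psi(v)\le\psi(v_0)+2-|v-v_0|/h.$$
Also $\psi\ge\psi(v_0)-1$ on an interval of length $h/2$. This follows from minimality if $h\ge2$, and from $\psi'\ge-1$ if $h=1$. Rejection from the Laplace envelope therefore succeeds with probability at least $e^{-3}/4$. In expectation we use $O(\log(2|I_b|))$ evaluations of $\psi$ or $\psi'$, each costing $O(|I_b|)$. ∎

*Proof of Lemma 2.* The function $1/\Gamma$ is entire and grows at most exponentially in each vertical strip. By dominated convergence, $q(x)-1/\Gamma(1+x/\lambda)\to0$ as $\lambda\to\infty$, uniformly on $|x|\le\lambda/4$. This gives the bounds on $q$.

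Put $\nu_0=\phi q$ on the whole line. The identity
$$\nu_0(x)=\frac1{2\pi}\int\frac{\exp\{(b+\mathrm iy)^2/2-(b+\mathrm iy)x\}}{\Gamma\{1+(b+\mathrm iy)/\lambda\}}\,dy$$
holds for $b=x$ by definition, and hence for all real $b$ by Cauchy's theorem. Taking $b=\pm\lambda/4$ gives
$$|\nu_0(x)|\le C\exp(\lambda^2/32-\lambda|x|/4).$$
Taking $b=0$ shows that $\nu_0$ has Fourier transform $e^{-y^2/2}/\Gamma(1+\mathrm iy/\lambda)$. The transform of $g$ is $\Gamma(1+\mathrm iy/\lambda)$, so $\nu_0*g=\phi$. Consequently
$$|\tilde\phi-\phi|\le\sup_{|x|>\lambda/4}|\nu_0(x)|\le Ce^{-\lambda^2/32}.$$
Since $\phi(r)\ge ce^{-\lambda^2/128}$ for $|r|\le\lambda/8$, the relative bound follows.

Finally, with $u=\lambda^{-1}\log\xi$ we have $\phi(r-u)=\phi(r)\xi^{r/\lambda}e^{-u^2/2}$. We may thus sample (5) by accepting the gamma proposal with probability
$$\tfrac12e^{-u^2/2}q(r-u)1\{|r-u|\le\lambda/4\}.$$
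The overall acceptance probability is $\tilde\phi(r)/\{2\phi(r)\Gamma(1+r/\lambda)\}$, which exceeds $1/3$ for large $\lambda$. ∎

### A.2 Proof of Theorem 1

We compare Algorithm 1 with an exact Gibbs sampler for a slightly modified target. Let $\mathcal K$ be the closure of $\mathcal D\cap[-M,R]^N$, and define
$$\bar\pi\propto\omega\,\pi_\theta,\qquad\omega(z)=1_{\mathcal K}(z)\exp\Big(-w_0\sum_je^{\lambda z_j}\Big).$$
We have $\omega\le1$, and $\omega\ge1-Ne^{-L}$ on $\mathcal D\cap[-M,M]^N$. Hence
$$\mathrm{TV}(\bar\pi,\pi_\theta)\le1-\mathbb E_{\pi_\theta}\omega\le\pi_\theta(\|z\|_\infty>M)+Ne^{-L}.\tag{6}$$
On the compact convex set $\mathcal K$ we can write $\bar\pi=e^{-U}$, with $\nabla^2U\succeq\mathbf I/\kappa$.

Call $m$ *good* if $\|m\|_\infty\le aR+\sqrt{2L}$. For $K$ large we have $R\le M+\sqrt L$. It follows that $\mathcal K$ has $\ell^\infty$-diameter at most $\lambda$, and that $\|z-m\|_\infty\le\lambda/8$ for every $z\in\mathcal K$ and every good $m$.

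For $z\in\mathcal K$, define a law $P_z$ on pairs $(m,x)$ as follows. Draw $m$ from (3). If $m$ is not good, put $x=\varnothing$. Otherwise draw the $x_j$ independently with densities
$$\nu(x_j-m_j)\,g(z_j-x_j)/\tilde\phi(z_j-m_j).$$
Then $\xi_j=e^{\lambda(z_j-x_j)}$ has density (5). The *ideal chain* is the two-block Gibbs sampler for the joint law $\bar\pi(dz)P_z(dm,dx)$.

**Lemma 4.** *For initial laws with bounded density relative to $\bar\pi$, one step of the ideal chain multiplies $\mathrm{KL}(\cdot\,\|\,\bar\pi)$ by at most $\beta/(1+\beta)$, where $\beta=C\kappa\lambda^2$.*

*Proof.* We first derive a modified log-Sobolev inequality, by the method of Bobkov and Ledoux (2000). Let
$$H(p)=\sup_{\|u\|_\infty\le\lambda}\{p\cdot u-|u|^2/(2\kappa)\},$$
and let $f\in C^2(\mathcal K)$ satisfy $\int e^fd\bar\pi=1$. For $z_1,z_2\in\mathcal K$ and $z=(1-\tau)z_1+\tau z_2$, we have $z_1=z+\tau(z_1-z_2)$. Strong convexity and Taylor's theorem give, uniformly,
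$$f(z_1)-(1-\tau)U(z_1)-\tau U(z_2)\le f(z)+\tau H\{\nabla f(z)\}+O(\tau^2)-U(z).$$
By the Prékopa–Leindler inequality,
$$\Big(\int e^{f/(1-\tau)}d\bar\pi\Big)^{1-\tau}\le\int e^{f+\tau H(\nabla f)+O(\tau^2)}d\bar\pi.$$
Comparing first-order terms as $\tau\downarrow0$ yields
$$\int fe^f\,d\bar\pi\le\int H(\nabla f)\,e^f\,d\bar\pi.\tag{7}$$

Next we bound the score $\sigma$ of the family $P_z$, that is, the gradient in $z$ of its log-likelihood. The law $\mathrm N(\mathbf Sz,\mathbf S)$ has density $\exp(m\cdot z-z\cdot\mathbf Sz/2)$ relative to $\mathrm N(0,\mathbf S)$, even if $\mathbf S$ is singular. Therefore
$$\sigma_j=(m-\mathbf Sz)_j+\lambda\{\mathbb E_{P_z}(\xi_j\mid m)-\xi_j\},$$
where the second term is absent if $m$ is not good.

The first terms form a Gaussian vector with covariance $\mathbf S\preceq\mathbf I$. Given a good $m$, the $\xi_j$ are independent. By Lemma 2, each has density at most three times a gamma density with shape in $[7/8,9/8]$. Its centred log moment generating function is thus at most $Cv^2$ for $|v|\le1/2$. Conditioning on $m$, we obtain a universal $C_1\ge1$ with
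$$\log\mathbb E_{P_z}e^{u\cdot\sigma}\le C_1\lambda^2|u|^2\qquad\text{for }\|u\|_\infty\le1/(2\lambda).\tag{8}$$

Now let $\rho$ be the current density relative to $\bar\pi$, and put $h=\mathbb E\{\rho(z)\mid m,x\}$ under the joint law. The next density is $\rho'(z)=\mathbb E_{P_z}h$. It is positive and smooth on $\mathcal K$, because $h$ is bounded and the $P_z$ have a common support and smooth likelihood ratios. Let $Q_z=hP_z/\rho'(z)$. Jensen's inequality and the chain rule for entropy give
$$\int\rho\log\rho\,d\bar\pi\ \ge\ \mathbb E(h\log h)=\int\rho'\log\rho'\,d\bar\pi+\int\mathrm{KL}(Q_z\|P_z)\,\rho'\,d\bar\pi.\tag{9}$$

We have $\nabla\log\rho'=\mathbb E_{Q_z}\sigma$. Take $\beta=2C_1\kappa\lambda^2$ and $\|u\|_\infty\le\lambda$, so that (8) applies to $u/\beta$. The variational formula for entropy gives
$$u\cdot\mathbb E_{Q_z}\sigma\le\beta\,\mathrm{KL}(Q_z\|P_z)+\beta\log\mathbb E_{P_z}e^{u\cdot\sigma/\beta}\le\beta\,\mathrm{KL}(Q_z\|P_z)+|u|^2/(2\kappa).$$
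Thus $H(\nabla\log\rho')\le\beta\,\mathrm{KL}(Q_z\|P_z)$. By (7), the last term of (9) is at least $\beta^{-1}\int\rho'\log\rho'\,d\bar\pi$, which proves the lemma. ∎

*Proof of Theorem 1.* The initial state is uniform on $\mathcal K$. Its entropy relative to $\bar\pi$ is at most the oscillation of $U$, which is at most $N(R^2/2+e^L)\le e^{2L}$. By Lemma 4 and Pinsker's inequality, for $K$ large the ideal chain is within $e^{-L}$ of $\bar\pi$ after $k$ steps.

We now couple one step of the two chains from a common $z\in\mathcal K$. Since $\|\mathbf Sz\|_\infty\le aR$ and $S_{jj}\le1$, the signal is good except with probability $2Ne^{-L}$. In that case we use the same $\xi_j$ in both chains. The ideal chain draws its new state $z'$ with density proportional to
$$1_{\mathcal K}(z')\prod_j\frac{\phi}{\tilde\phi}(z'_j-m_j)\ \prod_jg(z'_j-x_j)\exp(-w_0e^{\lambda z'_j}).$$
In the variables $s_j=e^{\lambda z'_j}$, including the Jacobian, the last product is proportional to $\exp(-\sum_jw_js_j)$. So the ideal draw differs from step 3 in only two ways.

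- It has the factor $\prod_j\phi/\tilde\phi$. By Lemma 2 this is $1+O(Ne^{-L})$ throughout $\mathcal K$.
- It requires $s_j\le e^{\lambda R}=e^L/w_0$. In step 3, $\max_js_j\le s_0+\sum_je_j$ and $\mathbb Ee_j\le1/w_0$. By Markov's inequality the requirement fails with probability at most $N/(e^L-1)$.

The two kernels are therefore within $CNe^{-L}$ in TV, uniformly on $\mathcal K$. The output is thus within $CkNe^{-L}$ of $\bar\pi$. Since $a\le\sqrt N$, this is at most $\varepsilon/2$ for a large universal $K$, and so is $Ne^{-L}$. Combining with (6) gives the TV bound. The cost follows from Lemmas 1 and 2. ∎

### A.3 Proof of Lemma 3

We use an identity that will be needed again in Section A.6. Let $v$ be smooth, with $v$ and its derivatives of polynomial growth. Put $u_j=v(z_j)$ on some of the series and $u_j=0$ on the others. This vector field is tangent to every face $\{z_j=z_l\}$ of $\mathcal D$, so integration by parts has no boundary term:
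$$\mathbb E_{\pi_\theta}(u\cdot\nabla f)=\mathbb E_{\pi_\theta}(f\delta),\qquad\delta=u\cdot\mathbf C^{-1}z-\operatorname{div}u.\tag{10}$$

*Proof of Lemma 3.* Because $\mathcal D$ is a cone, $z\cdot\mathbf C^{-1}z$ is $\chi^2_N$ under $\pi_\theta$. This gives the first bound.

For the second, take $f=1$ and $v(z)=z^{2p-1}$ on all series in (10). The symmetric matrix $\mathbf S$ has norm at most $a$ on $\ell^{2p}$. Hölder's inequality then gives
$$(1-a)\,\mathbb E\sum_jz_j^{2p}\le(2p-1)\,\mathbb E\sum_jz_j^{2p-2}.$$
Iterating, we find $\sum_j\mathbb E\cosh(bz_j)\le N\exp[b^2/\{2(1-a)\}]$. Apply Markov's inequality with $b=(1-a)M$.

For the third, let $E=\{\|z\|_\infty\le M-t\sqrt\kappa\}$ and write $\pi_\theta(E)=\Phi(b)$. The proof of Theorem 1 gives $\bar\pi(E)\ge0.4$ and $Ne^{-L}\le0.1$. Hence
$$\Phi(b)\ge\bar\pi(E)\,\mathbb E_{\pi_\theta}\omega\ge\tfrac13\pi_\theta(\|z\|_\infty\le M).$$
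The law $\pi_\theta$ is $\kappa^{-1}$-strongly log-concave. Gaussian isoperimetry (Bakry and Ledoux, 1996) says that the Euclidean $t\sqrt\kappa$-neighbourhood of $E$ has mass at least $\Phi(b+t)$. So
$$\Phi(b+t)\le\pi_\theta(\|z\|_\infty\le M)\le3\Phi(b).$$
The ratio $\Phi(b+1)/\Phi(b)$ is decreasing and exceeds $3$ at $b=-1$. Thus $b>-1$, and the bound follows. ∎

### A.4 The rank posterior under the model

From here on we use the scale of (1). Let $Z$ be the true latent vector, $\mathsf R$ its ranks within each series, and $\mathsf O$ the order statistics of $U_j=\Phi(Z_j)$ within each series. Write $P_\theta=\mathrm N(0,\mathbf C_\theta)$ and $P_0=P_{\theta_0}$.

**Lemma 5.** *Suppose an event $\mathcal A$ satisfies $P_0\{(\mathsf R,o)\in\mathcal A\}\le p<1$ for every fixed $o$. Then, for large $T$,*
$$P_0\{(\mathsf R,\mathsf O)\in\mathcal A\}\le\frac{2n}T+\frac{C\log\log T}{\log(1/p)}.$$

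*Proof.* Put $\alpha=T^{-2}$. Let $\tilde P$ be $P_0$ conditioned on all $U_j$ lying in $[\alpha,1-\alpha]$, an event of probability at least $1-2n/T$. Let $\mu$ be the law of $\mathsf O$ when the $U_j$ are independent and uniform on that interval.

The spacings of $T$ uniforms on $[0,1]$ are distributed as the squared moduli of the coordinates of a uniform point on the unit sphere of $\mathbb C^{T+1}$. On the sphere of dimension $D$, a law with density $\rho$ has relative entropy at most $\mathbb E_\rho|\nabla\log\rho|^2/(2D)$ (Mueller and Weissler, 1982). Here $D=2T+1$. For a function $f$ of the order statistics $u_1,\dots,u_T$, the squared spherical gradient is $4\sum_{j,l}(u_j\wedge u_l-u_ju_l)\partial_jf\,\partial_lf$. Rescaling the interval and tensorizing over series gives
$$\mathrm{KL}(\rho\mu\,\|\,\mu)\le\frac1T\,\mathbb E_{\rho\mu}\sum_{j\sim l}\mathsf k(u_j,u_l)\,\partial_j\log\rho\ \partial_l\log\rho.\tag{11}$$
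The sum is over pairs in the same series, and $\mathsf k(u,v)=(u\wedge v-\alpha)_+(1-\alpha-u\vee v)_+$. This kernel is positive semidefinite and at most $\{u(1-u)v(1-v)\}^{1/2}$.

Under $\tilde P$, the density of $\mathsf O$ given $\mathsf R$, relative to $\mu$, is proportional to the Gaussian copula density. Its logarithmic derivative in $U_j$ is $-X_j/\phi(Z_j)$, where $X=(\mathbf Q-\mathbf I)Z$ and $\mathbf Q=\mathbf C_{\theta_0}^{-1}$. The quadratic form in (11) is nonnegative, so we can drop the conditioning at the price of a factor two:
$$\tilde{\mathbb E}\,\mathrm{KL}(\tilde P_{\mathsf O\mid\mathsf R}\,\|\,\mu)\le\frac2T\sum_{j\sim l}\mathbb E_0\frac{\mathsf k(U_j,U_l)X_jX_l}{\phi(Z_j)\phi(Z_l)}.\tag{12}$$

Note that $\operatorname{cov}(X,Z)=\mathbf I-\mathbf C_{\theta_0}$ and $\operatorname{cov}(X)=\mathbf Q-2\mathbf I+\mathbf C_{\theta_0}$. In particular $X_j$ is independent of $Z_j$. Each diagonal term in (12) is therefore at most
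$$C\int_{|z|\le2\sqrt{\log T}}\frac{\Phi(z)\Phi(-z)}{\phi(z)}\,dz\le C\log\log T.$$
For $j\ne l$, let $\varrho_{jl}$ be the correlation of $Z_j$ and $Z_l$. By (A.2), $|\varrho_{jl}|\le1-c$, and Gaussian conditioning gives
$$|\mathbb E_0(X_jX_l\mid Z_j,Z_l)|\le C(|Q_{jl}|+|\varrho_{jl}|)(1+Z_j^2+Z_l^2).$$
Also $\mathsf k(U_j,U_l)/\{\phi(Z_j)\phi(Z_l)\}\le C\exp\{(Z_j^2+Z_l^2)/4\}$. The covariance of $(Z_j,Z_l)$ has eigenvalues at most $2-c$, so the $(j,l)$ term is at most $C(|Q_{jl}|+|\varrho_{jl}|)$. By (A.2) these terms sum to $O(T)$. Hence (12) is $O(\log\log T)$.

Since $\tilde P\le2P_0$, the chain rule bounds the entropy of $\tilde P_{\mathsf R,\mathsf O}$ relative to $P_{0,\mathsf R}\otimes\mu$ by $C\log\log T$. This product law gives $\mathcal A$ probability at most $p$. Applying data processing to the indicator of $\mathcal A$ gives $\tilde P(\mathcal A)\log(1/p)\le C\log\log T+\log2$, as required. ∎

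We also need concentration bounds. Suppose that a centred Gaussian vector, split into blocks $Z_b$, has covariance at most $p$ times its block-diagonal part. Then $\mathbb E\prod_bf_b(Z_b)\le\prod_b\|f_b(Z_b)\|_p$ for nonnegative $f_b$ (Chen et al., 2015, Theorem 1). By (A.2) this holds under every $P_\theta$, for any disjoint blocks of coordinates, with a constant $p$. Hoeffding's inequality therefore holds for bounded functions of disjoint blocks, with its exponent divided by $p$. Likewise, the $U_j$ of one series miss a given interval of length $x$ with probability at most $e^{-Tx/p}$.

For a large constant $C_2$, let $\mathcal G$ be the set of $z$ with the following properties:

- $\|z\|_\infty\le C_2\sqrt{\log T}$;
- in each series, the values $\Phi(z_{t,i})$ split $[0,1]$ into spacings of length at most $C_2(\log T)/T$;
- in each series, their empirical distribution function is uniformly within $T^{-1/4}$ of the identity.

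Define also
$$\Theta_r=\{\theta:|\theta-\theta_0|\le r/\sqrt T\},\qquad A_r=\Big\{z:\sup_{\theta\in\Theta_r}\Big|\log\frac{p_\theta(z)}{p_{\theta_0}(z)}\Big|\le C_2r^2\Big\}.$$
For large $T$ and $1\le r\le\log T$,
$$\sup_{\Theta}P_\theta(\mathcal G^c)\le T^{-d-5},\qquad\sup_{\Theta_r}P_\theta(A_r^c)\le Ce^{-r^2}.\tag{13}$$
The first bound follows from the preceding paragraph and union bounds. For the second, the Hessian of $\log p_\theta(z)$ near $\theta_0$ is $O(T+|z|^2)$. Each component of its gradient at $\theta_0$ is a quadratic form of bounded operator norm, centred under $P_0$. For $\theta\in\Theta_r$ its $P_\theta$-mean is $O(r\sqrt T)$. By Bernstein's inequality, the gradient is $O(r\sqrt T)$ and $|z|^2=O(T)$, except with probability $Ce^{-r^2}$. Taylor's theorem gives (13).

Let $\ell_T=1$ if all margins are continuous, and $\ell_T=\log\log T$ otherwise.

**Lemma 6.** *Assume (A.1)–(A.4) and fix $\eta>0$. Take $K_0$ sufficiently large and $K_1\ge CK_0$, and put $r_0^2=K_0\ell_T$ and $r^2=K_1\ell_T$. For large $T$, with probability at least $1-\eta$:*

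1. *the posterior density of $\theta$ is at least $T^{d/2}e^{-Cr_0^2}$ on $\Theta_{r_0}$;*
2. *$\pi\{(\Theta_r\times A_r)^c\}\le e^{Cr_0^2-cr^2}$;*
3. *$\pi(z\notin\mathcal G)\le T^{-4}$.*

*Proof.* We run the usual testing argument for a fixed pattern of ties, and then apply Lemma 5.

A *pattern* lists the sizes of the tied groups of each series, in order. Choose $x_i$ with $u_i=F_i(x_i)\in(0,1)$. Call a pattern *regular* if, in each series, some group ends at a rank $b_i$ with $|b_i/T-u_i|\le r_0/\sqrt T$. Fix a regular pattern. The cones with this pattern partition $\mathbb R^N$ up to a null set. For now, let $\mathcal D$ denote the one that contains $Z$. It is a function of $\mathsf R$.

Each correlation in (A.3) refers to two series $i,i'$ and a lag $h$. Consider the fraction of times $t$ at which $Z_{t,i}$ has rank at most $b_i$ and $Z_{t+h,i'}$ has rank at most $b_{i'}$. Collect these fractions in a vector $\hat\Psi$, which is constant on each cone. Let $\Psi(\theta)$ collect the probabilities $P_\theta(U_{t,i}\le u_i,\ U_{t+h,i'}\le u_{i'})$.

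Replacing the rank threshold $b_i$ by the fixed threshold $u_i$ changes exactly $|b_i-\#\{t:U_{t,i}\le u_i\}|$ indicators. The pairs of coordinates involved in each fraction split into at most two families of disjoint pairs. Hoeffding's inequality thus gives
$$P_\theta\{|\hat\Psi-\Psi(\theta)|>C_3(r_0+x)/\sqrt T\}\le Ce^{-x^2}\qquad(x\ge0).$$
The derivative of a bivariate normal orthant probability with respect to the correlation is the bivariate density, which is bounded below here. So (A.3) gives $|\Psi(\theta)-\Psi(\theta_0)|\ge c|\theta-\theta_0|$. The set $\mathcal H=\{|\hat\Psi-\Psi(\theta_0)|\le2C_3r_0/\sqrt T\}$ therefore satisfies
$$P_0(\mathcal H^c)\le Ce^{-r_0^2},\qquad P_\theta(\mathcal H)\le Ce^{-cT|\theta-\theta_0|^2}\quad(\theta\notin\Theta_{Cr_0}).\tag{14}$$

For a set $E$ of pairs $(\theta,z)$ with sections $E_\theta$, put
$$I(E)=\int\frac{P_\theta(E_\theta\cap\mathcal D)}{P_0(\mathcal D)}\,\varpi(\theta)\,d\theta.$$
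Then $\pi(E)=I(E)/I(\Omega)$, where $\Omega=\Theta\times\mathbb R^N$. Summing over cones gives
$$\mathbb E_0\{1_{\mathcal H}I(E)\}=\int P_\theta(E_\theta\cap\mathcal H)\,\varpi(\theta)\,d\theta.$$
By (13) and (14), for $E=\Omega$, $(\Theta_r\times A_r)^c$ and $\Theta\times\mathcal G^c$ the right side is at most, respectively,
$$Cr_0^dT^{-d/2},\qquad Ce^{-cr^2}T^{-d/2},\qquad T^{-d-5}.$$
By Markov's inequality, outside an event of probability $Ce^{-r_0^2}$, each $I(E)$ is at most $e^{r_0^2}$ times its bound and $P_0(A_{r_0}\mid\mathcal D)\ge1/2$. The last property gives $P_\theta(\mathcal D)/P_0(\mathcal D)\ge e^{-C_2r_0^2}/2$ on $\Theta_{r_0}$, and hence $I(\Omega)\ge T^{-d/2}e^{-Cr_0^2}$. Since $e^{Cr_0^2}=T^{o(1)}$, taking ratios gives all three conclusions for the fixed pattern.

With continuous margins there are almost surely no ties. That pattern is regular, and we are done. In general the observed pattern is a function of $\mathsf O$, and by Hoeffding's inequality it is regular with probability tending to one. Apply Lemma 5 to the event that the pattern is regular and some conclusion fails, with $p=Ce^{-r_0^2}$. Its probability is at most $C/K_0+o(1)$, which is below $\eta$ for large $K_0$. ∎

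### A.5 Proof of Theorem 2

Apply Lemma 6 with $\eta/2$. Take $K_0$ large enough that the initial ball of Algorithm 2 lies in $\Theta_{r_0}$ with probability at least $1-\eta/2$. Fix data for which both events hold. The initial law of $\theta$ then has density at most $W=e^{Cr_0^2}$ relative to its posterior.

Suppose first that every latent draw is exact. The chain of $\theta$ values is then lazy and reversible for the posterior. If $(\theta,z)\in\Theta_r\times A_r$, the Metropolis step has transition density at least $T^{d/2}e^{-Cr^2}$ throughout $\Theta_r$, by (A.4) and the definition of $A_r$.

Let $\bar f$ be the Lebesgue average over $\Theta_r$ of a function $f$. By Jensen's inequality, the Dirichlet form of the chain satisfies
$$\mathcal E(f)=\tfrac12\mathbb E\{f(\theta)-f(\theta')\}^2\ge e^{-Cr^2}\int_{\Theta_r\times A_r}\{f(\theta)-\bar f\}^2\,d\pi.$$
Put $\delta=\pi\{(\Theta_r\times A_r)^c\}$. For $0\le f\le W$ we obtain a weak Poincaré inequality (cf. Andrieu et al., 2022):
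$$\operatorname{var}(f)\le e^{Cr^2}\mathcal E(f)+\delta W^2.$$

Let $f_l$ be the density after $l$ steps, relative to the posterior, so that $0\le f_l\le W$. A lazy reversible kernel is positive semidefinite, which gives $\operatorname{var}(f_{l+1})\le\operatorname{var}(f_l)-\mathcal E(f_l)$. Iterating,
$$\operatorname{var}(f_J)\le W\exp(-Je^{-Cr^2})+\delta W^2.$$
By Lemma 6 we can choose $K_1$ so that $\delta W^2\le\varepsilon^2/2$. We then choose $K'$ so that $J\ge e^{K'\ell_T}$ makes the first term at most $\varepsilon^2/2$. After the last exact draw of $z$, the pair $(\theta,z)$ is within $\varepsilon/2$ of $\pi$ in TV.

Now replace the $J+1$ exact draws by Algorithm 1. By (A.2) and (A.5), $\kappa$ and $a$ are bounded on $\Theta$. For large $K'$, every $z\in\mathcal G$ satisfies $\|\mathbf V_\theta^{-1/2}z\|_\infty\le M$. Couple the two chains until they first disagree. Theorem 1, Lemma 6 and the bound $f_l\le W$ show that this happens with probability at most
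$$(J+1)(T^{-1}+WT^{-4})=o(1).$$
This proves the TV bound. Each call to Algorithm 1 makes $O(\log^2T)$ iterations. An iteration costs $O(T\log T)$, or $O(T)$ without ties, which gives the stated costs. ∎

### A.6 Proof of Theorem 3

By Lemma 6, we may assume that $\pi(z\notin\mathcal G)\le T^{-4}$. We may also assume that the fraction of $y_{t,i}$ at or below $x_i$ is bounded away from zero and one. All expectations below are in stationarity.

Let $f$ be $f_1$ or $f_2$, and let $z^{(j)}$ be $z$ after a Gibbs update of coordinate $j$. Put
$$\mathcal V(f)=\tfrac12\sum_j\mathbb E\{f(z)-f(z^{(j)})\}^2.$$
We first show that the autocorrelation after $k$ sweeps is at least
$$1-2k\,\mathcal V(f)/\operatorname{var}(f).\tag{15}$$
This is a form of the union bound for sequential projections (Gao, 2015).

Centre $f$. Write the operator for $k$ sweeps as a product $P_m\cdots P_1$ of individual updates, and put $h_0=f$ and $h_l=P_lh_{l-1}$. Then
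$$\gamma:=\langle f,f-h_m\rangle=\sum_l\langle f,(I-P_l)h_{l-1}\rangle.$$
Updates that never change the value of $f$ contribute zero. These include all updates of parameters and factors and, for $f_2$, all shifts and rescalings.

Each single-site update is an orthogonal projection. Its term is at most $\|(I-P_l)f\|\,(\|h_{l-1}\|^2-\|h_l\|^2)^{1/2}$. Every update is a contraction, so the Cauchy–Schwarz inequality gives
$$\gamma^2\le k\mathcal V(f)\,(\|f\|^2-\|h_m\|^2)\le2k\mathcal V(f)\,\gamma.$$
This proves (15).

Next we bound $\mathcal V$. By exchangeability,
$$\mathcal V(f_1)=\sum_j\mathbb E\{f_1(z)-f_1(z^{(j)})\}_+^2.$$
Only the coordinate that attains the maximum in $f_1$ can lower it, and then by at most one spacing. Hence $\mathcal V(f_1)\le C(\log T)^2/T^2$.

The function $f_2\in[0,1]$ depends only on the middle three fifths of the ranks. On $\mathcal G$ these coordinates are bounded and $\bar z_3-\bar z_1\ge c$. Updating one of them changes $f_2$ by at most $C/T$ times the sum of its two adjacent spacings. On $\mathcal G$ the squared spacings sum to at most $C_2(\log T)/T$. The complement of $\mathcal G$ contributes at most $T\cdot T^{-4}$. Hence $\mathcal V(f_2)\le C(\log T)/T^3$.

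Finally we bound the variances from below. Use (10), with $\mathbf C_\theta$ in place of $\mathbf C$, on series $i$ alone and with $v$ and its derivatives bounded. Then $\mathbb E\delta=0$. Applying (10) with $f=\delta$, and again with $f=1$ and $vv'$ in place of $v$, gives
$$\mathbb E\delta^2=\mathbb E\Big\{u\cdot\mathbf C_\theta^{-1}u+\sum_tv'(z_{t,i})^2\Big\}\le CT.$$
Therefore $\operatorname{var}(f)\ge\{\mathbb E(u\cdot\nabla f)\}^2/(CT)$.

For $f_1$ take $v=1$. Then $u\cdot\nabla f_1=\phi\{\Phi^{-1}(f_1)\}$, which is nonnegative everywhere and at least $c$ on $\mathcal G$.

For $f_2$ take $v$ nondecreasing, equal to zero below $\Phi^{-1}(0.65)$ and to one above $\Phi^{-1}(0.7)$. On $\mathcal G$ this field leaves $\bar z_1$ and $\bar z_2$ fixed and raises $\bar z_3$ at rate at least $1/3$. So $u\cdot\nabla f_2\le-c$ there. Everywhere, $|u\cdot\nabla f_2|\le2\|v'\|_\infty$, because the numerator and denominator of $f_2$ are averages of positive differences of coordinates.

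In both cases $\operatorname{var}(f)\ge c/T$. Substituting into (15) completes the proof. ∎
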